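\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\tb}{\overline{\theta}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RB}{R_{\mathrm{Bayes}}}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Proof Of Existence And Uniqueness\\ Of The Optimal Transport Denoiser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a noisy observation of a latent vector $\Theta\sim G^*$. Garc\'ia Trillos and Sen proved that, if $G^*$ has finite second moments and the law of the posterior mean has a density, then exactly one estimator minimizes the mean squared error among those with law $G^*$. It is the gradient of a convex function evaluated at the posterior mean. Their proof rests on Brenier's theorem, Kantorovich duality and disintegration of measures. We give a short proof, under the same hypotheses, that quotes no result from optimal transport (OT) and extracts no subsequence. The convex function is built from the pointwise limits superior and inferior of a minimizing sequence. A single inequality then gives both the distributional constraint and uniqueness. Beyond basic integration theory, we use only that convex functions are differentiable almost everywhere. We also deduce their theorems on penalized denoisers, including the recovery of the OT-based denoiser from the law of $Z$ and the posterior mean, with two hypotheses removed.
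\end{abstract}

\section{Introduction}

Suppose that an observation $Z\in\R^d$ and a latent variable $\Theta\in\R^m$ are generated by
\begin{equation}\label{eq:model}
\Theta\sim G^*,\qquad Z\mid\Theta=\theta\ \sim\ p(\cdot\mid\theta).
\end{equation}
Here $\{p(\cdot\mid\theta)\}_{\theta\in\Omega}$ is a family of probability densities, and $\Omega\subseteq\R^m$ contains the support of $G^*$. Let $\mu$ be the law of $Z$. A \emph{denoiser} is a Borel map $\delta:\R^d\to\R^m$, and its risk is $R(\delta):=\E|\delta(Z)-\Theta|^2$. The posterior mean $\tb(z):=\E[\Theta\mid Z=z]$ has the least risk, but $\tb(Z)$ is less dispersed than $\Theta$. This led Garc\'ia Trillos and Sen \cite{GTS} to study the problem
\begin{equation}\label{eq:hard}
\min_\delta\ R(\delta)\qquad\text{subject to}\qquad \delta(Z)\sim G^*.
\end{equation}
Their main theorem \cite[Theorem 2.4]{GTS} says that \eqref{eq:hard} has a unique solution $\delta^*$, the \emph{OT-based denoiser}. It also says that $\delta^*$ remains the unique solution when randomization is allowed, and that $\delta^*=\nabla\varphi\circ\tb$ with $\varphi$ convex.

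\begin{example}[Normal means]\label{ex:normal}
Take $G^*=N(0,1)$ and $Z\mid\Theta\sim N(\Theta,1)$, so that $\tb(Z)=Z/2\sim N(0,1/2)$. For $\varphi(x)=x^2/\sqrt2$ and $\psi(y)=y^2/(2\sqrt2)$ we have
\[
\varphi(x)+\psi(y)-xy=\frac{(y-\sqrt2\,x)^2}{2\sqrt2}.
\]
Put $x=\tb(Z)$ and $y=\delta(Z)$. The constraint in \eqref{eq:hard} fixes the expectations of the first two terms, and minimizing the risk amounts to maximizing $\E[\tb(Z)\delta(Z)]$. Since $\sqrt2\,\tb(Z)\sim G^*$, the unique solution is $\delta^*=\sqrt2\,\tb$.
\end{example}

In general, the difficulty is to produce a pair $(\varphi,\psi)$ that plays the same role. In \cite{GTS} this is left to Brenier's theorem. That citation carries the substance of the result: we show in Appendix~\ref{app} that the denoising theorem in turn implies Brenier's theorem for compactly supported sources and nondegenerate targets. We therefore ask two questions.
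\begin{enumerate}
\item[\textbf{Q1.}] Is there a short proof from first principles, with no assumption on supports?
\item[\textbf{Q2.}] How much further work do the penalized versions of \eqref{eq:hard} in \cite{GTS} require?
\end{enumerate}

The answer to Q1 is our proof of \textbf{Theorem}~\ref{thm:main}, given in full in Section~\ref{sec:mainproof}. We minimize $\E u(\tb(Z))+\E v(\Theta)$ over pairs with $u(x)+v(y)\ge x\cdot y$. The main observation is that if $(u_n,v_n)$ is within $2^{-n}$ of the infimum and $\E u_n(\tb(Z))=0$, then
\[
\Big(\limsup_{n\to\infty}u_n,\ \liminf_{n\to\infty}v_n\Big)
\]
is a minimizer. The reason is the identity $\max(s,t)+\min(s,t)=s+t$. The sequence does not need to converge, so we need no equicontinuity, truncation or weak compactness. The rest follows from one inequality, \eqref{eq:key}, which is a rearrangement of the constraint.

As for Q2, \textbf{Theorems}~\ref{thm:soft}, \ref{thm:exist} and \ref{thm:limit} follow from Theorem~\ref{thm:main} by short standard arguments. The last two are proved in \cite{GTS} assuming that $\tb$ is continuous $\mu$-a.e.\ and that $\mu$ has finite second moments. We use neither assumption.

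\subsection{Previous works}

The proof in \cite[Section 4.1]{GTS} applies Brenier's theorem \cite{Brenier} to the laws of $\tb(Z)$ and $\Theta$. It lifts the optimal coupling to the observation space by duality, and proves by disintegration that the lift is unique. Freirich, Michaeli and Meir \cite[Section 3]{FMM} had earlier reduced the randomized problem to the same transport problem. They found the interpolation behind Theorem~\ref{thm:soft}, and they discuss uniqueness and determinism by appeal to OT theory. Jaffe, Ignatiadis and Sen \cite{JIS} recall the theorem of \cite{GTS} and build empirical Bayes procedures on it.

Any complete proof along those lines includes a proof of Brenier's theorem, for which there are two usual routes. The \emph{primal} route finds an optimal coupling by Prokhorov's theorem, proves that its support is cyclically monotone, and obtains $\varphi$ from Rockafellar's theorem on such sets; see \cite{GM} and \cite[Section 1.4]{CNR}. The \emph{dual} route finds an optimal pair of potentials by compactness. It uses the Arzel\`a--Ascoli theorem when Lipschitz bounds are available \cite[Section 2]{MG}, and truncation with weak compactness under moment assumptions alone \cite[Theorem 2.9]{Villani03}. Both routes use, as we do, that convex functions are differentiable almost everywhere.

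The closest earlier proof is that of Gangbo \cite{Gangbo}. The idea that the distributional constraint is the Euler--Lagrange equation of the dual problem is his, and Lemma~\ref{lem:push} is a version of his argument. He treats bounded data first and unbounded data in a further section. Our contribution is to remove the compactness step (Lemma~\ref{lem:min}) and to control the variation by an estimate that holds on all of $\R^m$ (Lemma~\ref{lem:key}), so that the general case is reached at once.

The ingredients of these two lemmas are classical. Taking maxima and minima of potentials is the submodularity that L\'eger and Sylvestre \cite{LS} use to prove comparison principles. Taking the limit superior of near-optimizers with summable errors comes from a textbook proof of the Hahn decomposition theorem. We are not aware of an earlier proof of Brenier's theorem that combines the two. Lemma~\ref{lem:key} expresses the familiar fact that approximate subgradients are close to the gradient.

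\subsection{Outline}

Section~\ref{sec:latent} states the main theorem and its soft version, and Section~\ref{sec:obs} states the results on penalization in the observable space. Their proofs are in Sections~\ref{sec:proofs2} and~\ref{sec:proofs3}. Section~\ref{sec:disc} has closing comments, and Appendix~\ref{app} relates the main theorem to Brenier's.

\section{Denoising with a constraint in the latent space}\label{sec:latent}

\subsection{Preliminaries}

We write $\Ps(S)$ for the Borel probability measures on $S$, and $\Ps_2(S)$ for those with finite second moments. The image of a measure $\alpha$ under a map $T$ is $T_\sharp\alpha$, and $\Id\times T$ is the map $x\mapsto(x,T(x))$. The set of couplings of $\alpha$ and $\beta$ is $\Gamma(\alpha,\beta)$. For $\alpha,\beta\in\Ps(\R^k)$ we set
\[
W_2^2(\alpha,\beta):=\inf_{\pi\in\Gamma(\alpha,\beta)}\int|x-y|^2\,d\pi(x,y)\in[0,\infty].
\]
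The proof of the main theorem uses the following fact, which is \cite[Theorem 25.5]{Rock} together with the fact that the boundary of a convex set is Lebesgue null.

\begin{theorem}\label{thm:diff}
If $\varphi:\R^m\to\R\cup\{+\infty\}$ is convex, then Lebesgue almost every point of $\{\varphi<\infty\}$ is an interior point of this set at which $\varphi$ is differentiable.
\end{theorem}

\subsection{The OT-based denoiser}

The hypotheses are exactly those of \cite[Theorem 2.4]{GTS}.

\begin{assumption}\label{as:main}
The prior $G^*$ has finite second moments, and $\nu:=\tb_\sharp\mu$ has a Lebesgue density on $\R^m$.
\end{assumption}

By Jensen's inequality, $\nu\in\Ps_2(\R^m)$. Since $\Theta-\tb(Z)$ is orthogonal to every square integrable function of $Z$,
\begin{equation}\label{eq:pyth}
R(\delta)=\RB+\E|\delta(Z)-\tb(Z)|^2,\qquad \RB:=R(\tb)<\infty.
\end{equation}
Both sides are infinite if $\delta\notin L^2(\mu)$. We state the theorem for an arbitrary target law $G$. The case $G=G^*$, with $\delta^*:=\delta_{G^*}$, is \cite[Theorem 2.4]{GTS}.

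\begin{theorem}[Garc\'ia Trillos and Sen]\label{thm:main}
Let Assumption~\ref{as:main} hold and let $G\in\Ps_2(\R^m)$. There is a convex function $\varphi:\R^m\to\R\cup\{+\infty\}$, differentiable $\nu$-a.e., such that $T:=\nabla\varphi$ and $\delta_G:=T\circ\tb$ have the following properties.
\begin{enumerate}
\item[(i)] $(\Id\times\delta_G)_\sharp\mu$ is the unique minimizer of $\int|\tb(z)-y|^2\,d\pi(z,y)$ over $\pi\in\Gamma(\mu,G)$.
\item[(ii)] $\delta_G$ is the $\mu$-a.e.\ unique minimizer of $R(\delta)$ subject to $\delta_\sharp\mu=G$.
\item[(iii)] $T$ is the $\nu$-a.e.\ unique minimizer of $\int|x-S(x)|^2\,d\nu(x)$ subject to $S_\sharp\nu=G$.
\end{enumerate}
The minimum in (i) and in (iii) is $W_2^2(\nu,G)$.
\end{theorem}

\subsection{A soft version of the constraint}

\begin{theorem}[{\cite[Theorem 2.5]{GTS}}]\label{thm:soft}
Let Assumption~\ref{as:main} hold and let $\tau>0$. The $\mu$-a.e.\ unique minimizer of $R(\delta)+\frac1{2\tau}W_2^2(\delta_\sharp\mu,G^*)$ is $\delta_\tau^*:=(2\tau\,\tb+\delta^*)/(1+2\tau)$.
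\end{theorem}

\section{Denoising with a penalty in the observable space}\label{sec:obs}

For $G\in\Ps(\Omega)$, let $KG$ be the mixture with density $\int p(\cdot\mid\theta)\,dG(\theta)$. Thus $KG^*=\mu$. The second approach of \cite{GTS} is to minimize
\[
\mathcal E_\tau(\delta):=R(\delta)+\frac1{2\tau}W_2^2\big(K(\delta_\sharp\mu),\mu\big).
\]
Here $\delta$ takes values in $\Omega$, as it must for the mixture to be defined. By \eqref{eq:pyth}, the minimizers depend on $G^*$ only through $\mu$ and $\tb$. The linear relaxation of this problem is to minimize
\[
I_\tau(\gamma):=\int\Big(|\theta-\tb(z_1)|^2+\frac1{2\tau}|z_3-z_4|^2\Big)\,d\gamma(z_1,\theta,z_3,z_4)
\]
over the set $\mathcal A$ of those $\gamma\in\Ps(\R^d\times\Omega\times\R^d\times\R^d)$ whose marginals satisfy $\gamma_1=\gamma_4=\mu$ and $\gamma_3=K\gamma_2$. Each $\delta$ gives an element $\gamma^\delta\in\mathcal A$, namely the law of $(Z,\delta(Z),Z',Z)$, where $(Z',Z)$ is a $W_2$-optimal coupling of $K(\delta_\sharp\mu)$ and $\mu$.

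\begin{assumption}\label{as:cont}
The set $\Omega$ is closed, and $\theta\mapsto p(\cdot\mid\theta)$ is continuous for the weak convergence of probability measures.
\end{assumption}

\begin{theorem}[cf.\ {\cite[Theorems 3.4 and 3.5]{GTS}}]\label{thm:exist}
Under Assumptions~\ref{as:main} and~\ref{as:cont}, both $\mathcal E_\tau$ and $I_\tau$ have minimizers for every $\tau>0$. If $\delta$ minimizes $\mathcal E_\tau$, then $\gamma^\delta$ minimizes $I_\tau$. If $\gamma$ minimizes $I_\tau$, then its first two coordinates have law $(\Id\times\delta_{\gamma_2})_\sharp\mu$, and $\delta_{\gamma_2}$ minimizes $\mathcal E_\tau$.
\end{theorem}

\begin{theorem}[cf.\ {\cite[Theorem 3.7]{GTS}}]\label{thm:limit}
Suppose in addition that the model is identifiable, meaning that $K$ is injective on $\Ps(\Omega)$. If $\tau_n\to0$ and $\delta_n$ minimizes $\mathcal E_{\tau_n}$, then $\delta_n\to\delta^*$ in $L^2(\mu)$.
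\end{theorem}

\section{Proofs of the results in Section~\ref{sec:latent}}\label{sec:proofs2}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Call a pair of Borel functions $u,v:\R^m\to\R\cup\{+\infty\}$ \emph{admissible} if $u$ is $\nu$-integrable, $v$ is $G$-integrable, and
\begin{equation}\label{eq:adm}
u(x)+v(y)\ge x\cdot y\qquad\text{for all }x,y\in\R^m.
\end{equation}
For instance, $u=v=\frac12|\cdot|^2$ is admissible. Let $M$ be the infimum, over admissible pairs, of
\[
J(u,v):=\int u\,d\nu+\int v\,dG .
\]

\begin{lemma}\label{lem:min}
The infimum $M$ is finite and is attained.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the means of $\nu$ and $G$. Integrating \eqref{eq:adm} in both variables gives $M\ge a\cdot b$. For $n\ge1$ choose an admissible pair with $J(u_n,v_n)\le M+2^{-n}$. After moving a constant from $u_n$ to $v_n$, we may assume that $\int u_n\,d\nu=0$. Integrating \eqref{eq:adm} in one variable then gives
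\begin{equation}\label{eq:lower}
u_n(x)\ge b\cdot x-M-1,\qquad v_n(y)\ge a\cdot y\qquad\text{for all }x,y.
\end{equation}

Write $\vee$ and $\wedge$ for the pointwise maximum and minimum. If $(u,v)$ and $(u',v')$ are admissible, then so are $(u\vee u',v\wedge v')$ and $(u\wedge u',v\vee v')$, and
\[
J(u\vee u',v\wedge v')+J(u\wedge u',v\vee v')=J(u,v)+J(u',v').
\]
The second term on the left is at least $M$. Hence the excess $J-M$ of $(u\vee u',v\wedge v')$ is at most the sum of the excesses of $(u,v)$ and $(u',v')$. By induction,
\[
J\big(u_k\vee\dots\vee u_l,\ v_k\wedge\dots\wedge v_l\big)\le M+2^{1-k}\qquad\text{for }k\le l.
\]
Let $l\to\infty$, and then $k\to\infty$. Each time, the two functions converge pointwise and keep the properties \eqref{eq:adm} and \eqref{eq:lower}. The lower bounds in \eqref{eq:lower} are integrable, so Fatou's lemma applies each time. It shows that $(\limsup_nu_n,\liminf_nv_n)$ is admissible and has $J\le M$.
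\end{proof}

Take a minimizer $(u,v)$ and set
\[
\varphi(x):=\sup_y\{x\cdot y-v(y)\}\le u(x),\qquad
\psi(y):=\sup_x\{x\cdot y-\varphi(x)\}\le v(y).
\]
Each is the supremum of a nonempty family of affine functions, so it is convex, Borel, and bounded below by an affine function. Thus $(\varphi,\psi)$ is admissible and $J(\varphi,\psi)=M$.

Being integrable, $\varphi$ is finite $\nu$-a.e. Since $\nu$ has a density, Theorem~\ref{thm:diff} gives a Borel set $A$ with $\nu(A)=1$ at whose points $\varphi$ is differentiable. Put $T:=\nabla\varphi$ on $A$ and $T:=0$ elsewhere, and let
\[
D(x,y):=\varphi(x)+\psi(y)-x\cdot y\ \ge0 .
\]

\begin{lemma}\label{lem:key}
Let $x\in A$. Then $D(x,T(x))=0$, and there are $\eps_n(x)\in[0,\infty]$ with $\eps_n(x)\to0$ such that
\begin{equation}\label{eq:key}
|y-T(x)|\le nD(x,y)+\eps_n(x)\qquad\text{for all }y\in\R^m,\ n\ge1.
\end{equation}
In particular, $D(x,y)=0$ if and only if $y=T(x)$.
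\end{lemma}

\begin{proof}
The concave function $x'\mapsto x'\cdot T(x)-\varphi(x')$ has gradient zero at $x$, so it attains its supremum $\psi(T(x))$ there. This says that $D(x,T(x))=0$. For \eqref{eq:key} we may assume $\psi(y)<\infty$. The inequality $D(x+h,y)\ge0$ rearranges to
\[
h\cdot(y-T(x))\le D(x,y)+r(h),\qquad r(h):=\varphi(x+h)-\varphi(x)-h\cdot T(x)=o(|h|).
\]
Take the supremum over $|h|\le1/n$, multiply by $n$, and set $\eps_n(x):=n\sup_{|h|\le1/n}r(h)$.
\end{proof}

\begin{lemma}\label{lem:push}
$T_\sharp\nu=G$.
\end{lemma}

\begin{proof}
Let $f:\R^m\to\R$ be bounded and $1$-Lipschitz, and put $\varphi_n(x):=\sup_y\{x\cdot y-\psi(y)+f(y)/n\}$. For $x\in A$ set
\[
f_n(x):=n\big(\varphi_n(x)-\varphi(x)\big)=\sup_y\{f(y)-nD(x,y)\}\le\sup f.
\]
Choosing $y=T(x)$ for the lower bound, and using \eqref{eq:key} for the upper bound, we get
\[
f(T(x))\le f_n(x)\le f(T(x))+\eps_n(x).
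\]
So $f_n\to f\circ T$ boundedly on $A$. In particular $\varphi_n$ is $\nu$-integrable, the pair $(\varphi_n,\psi-f/n)$ is admissible, and
\[
0\le n\big(J(\varphi_n,\psi-f/n)-J(\varphi,\psi)\big)=\int f_n\,d\nu-\int f\,dG\ \longrightarrow\ \int f\circ T\,d\nu-\int f\,dG.
\]
The same holds for $-f$, so the limit is zero. Bounded $1$-Lipschitz functions determine a probability measure, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X\sim\nu$ and $Y\sim G$ be defined on any common probability space. Expanding the square gives
\[
\E|X-Y|^2=C+2\,\E D(X,Y),\qquad C:=\int|x|^2\,d\nu+\int|y|^2\,dG-2M.
\]
By Lemma~\ref{lem:key}, the nonnegative term $\E D(X,Y)$ vanishes exactly when $Y=T(X)$ a.s. By Lemma~\ref{lem:push}, $T(X)$ does have law $G$. Hence $C=W_2^2(\nu,G)$, and
\begin{equation}\label{eq:rigid}
\E|X-Y|^2\ge W_2^2(\nu,G),\quad\text{with equality if and only if }Y=T(X)\text{ a.s.}
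\end{equation}
For (i), apply \eqref{eq:rigid} with $(Z,Y)\sim\pi$ and $X=\tb(Z)$. For (ii), take $X=\tb(Z)$ and $Y=\delta(Z)$, and use \eqref{eq:pyth}. For (iii), take $Y=S(X)$.
\end{proof}

\begin{remark}
Statement \eqref{eq:rigid} is Brenier's theorem written for random variables. A reader willing to quote it needs only the last three sentences above. They replace the duality and disintegration arguments of \cite[Section 4.1]{GTS}, because the event $\{Y=T(X)\}$ depends only on $(X,Y)$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:soft}}

From here on we use two standard facts about couplings on Euclidean spaces \cite[Chapters 1, 4 and 6]{Villani09}. First, the infimum defining $W_2$ is attained, and $W_2$ is jointly lower semicontinuous under weak convergence. Second, laws for $(U,V)$ and for $(V,Y)$ that agree on $V$ extend to a law for $(U,V,Y)$; this is the gluing lemma. Neither fact was used for Theorem~\ref{thm:main}.

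\begin{proof}
We may assume that $\delta\in L^2(\mu)$. Let $X=\tb(Z)$ and $V=\delta(Z)$. By gluing, choose $Y\sim G^*$ jointly with $Z$ so that $\E|V-Y|^2=W_2^2(\delta_\sharp\mu,G^*)$. As in \cite{GTS}, complete the square:
\[
|V-X|^2+\frac{|V-Y|^2}{2\tau}=\frac{|X-Y|^2}{1+2\tau}+\frac{1+2\tau}{2\tau}\,\Big|V-\frac{2\tau X+Y}{1+2\tau}\Big|^2 .
\]
By \eqref{eq:pyth} and \eqref{eq:rigid}, the objective is at least $\RB+W_2^2(\nu,G^*)/(1+2\tau)$. Equality forces $Y=\delta^*(Z)$ and then $V=\delta_\tau^*(Z)$ a.s. Conversely, the identity with $V=\delta_\tau^*(Z)$ and $Y=\delta^*(Z)$ shows that the objective at $\delta_\tau^*$ is at most this bound.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:obs}}\label{sec:proofs3}

By Assumption~\ref{as:cont}, the function $\theta\mapsto\int g(z)p(z\mid\theta)\,dz$ is bounded and continuous whenever $g$ is. So $K$ is weakly continuous.

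\subsection{Proof of Theorem~\ref{thm:exist}}

\begin{proof}
For $G\in\Ps(\Omega)$ let $F(G):=W_2^2(\nu,G)+\frac1{2\tau}W_2^2(KG,\mu)$. This functional is weakly lower semicontinuous and is finite at $G^*$. Its sublevel sets are tight, because $\Omega$ is closed and $\int|y|^2\,dG\le2F(G)+2\int|x|^2\,d\nu$. By Prokhorov's theorem it has a minimizer $G_\tau$, and every minimizer lies in $\Ps_2(\Omega)$.

For $G\in\Ps_2(\Omega)$, change $\delta_G$ on a null set so that it takes values in $\Omega$. The definitions, \eqref{eq:pyth} and Theorem~\ref{thm:main} give
\[
I_\tau(\gamma)\ge F(\gamma_2),\qquad F(G)=\mathcal E_\tau(\delta_G)-\RB,\qquad \mathcal E_\tau(\delta)-\RB=I_\tau(\gamma^\delta)
\]
for all $\gamma\in\mathcal A$, all $G\in\Ps_2(\Omega)$ and all $\delta$. Hence $I_\tau$, $F$ and $\mathcal E_\tau-\RB$ have the same infimum. It follows that $\delta_{G_\tau}$ minimizes $\mathcal E_\tau$, and that $\gamma^\delta$ minimizes $I_\tau$ whenever $\delta$ minimizes $\mathcal E_\tau$.

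If $\gamma$ minimizes $I_\tau$, then $\gamma_2$ minimizes $F$, so $\delta_{\gamma_2}$ minimizes $\mathcal E_\tau$. The inequality $I_\tau(\gamma)\ge F(\gamma_2)$ holds term by term and is now an equality. Thus $\int|\theta-\tb(z_1)|^2\,d\gamma=W_2^2(\nu,\gamma_2)$, and Theorem~\ref{thm:main}(i) identifies the law of $(z_1,\theta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

\begin{proof}
Let $T$ be the map of Theorem~\ref{thm:main} for $G=G^*$. Put $X=\tb(Z)$ and $Y_n=\delta_n(Z)$, and let $G_n$ be the law of $Y_n$. Comparing $\delta_n$ with $\delta^*$ gives
\begin{equation}\label{eq:compare}
\E|Y_n-X|^2+\frac1{2\tau_n}W_2^2(KG_n,\mu)\le\E|T(X)-X|^2=W_2^2(\nu,G^*).
\end{equation}
So the triples $(X,T(X),Y_n)$ are tight. The law of the first two coordinates does not depend on $n$, so every subsequential limit in law has the form $(X',T(X'),Y')$ with $X'\sim\nu$.

The law $G'$ of $Y'$ is carried by the closed set $\Omega$. By \eqref{eq:compare} and lower semicontinuity,
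\[
W_2(KG',\mu)=0\qquad\text{and}\qquad\E|Y'-X'|^2\le W_2^2(\nu,G^*).
\]
Identifiability gives $G'=G^*$, and then \eqref{eq:rigid} gives $Y'=T(X')$ a.s. This holds for every subsequential limit, so $Y_n-T(X)\to0$ in law and hence in probability.

Finally, the nonnegative variables $2|Y_n-X|^2+2|T(X)-X|^2-|Y_n-T(X)|^2$ converge in probability to $4|T(X)-X|^2$. Fatou's lemma and \eqref{eq:compare} yield $\limsup_n\E|Y_n-T(X)|^2\le0$.
\end{proof}

\section{Discussion}\label{sec:disc}

The proof of Theorem~\ref{thm:main} uses the statistical model only through \eqref{eq:pyth} and the fact that $\nu\in\Ps_2(\R^m)$. The observation may therefore take values in any measurable space. The density of $\nu$ is used once, to make $\varphi$ differentiable $\nu$-a.e. The existence of an optimal coupling and the absence of a duality gap are conclusions of the argument, not inputs to it.

Our proof of Theorem~\ref{thm:limit}, like the original one, gives no rate of convergence. A natural next step is to seek one from a quantitative form of identifiability and a bound on $\eps_n$ in \eqref{eq:key}.

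\begin{thebibliography}{99}

\bibitem{Brenier} Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.

\bibitem{CNR} S.~Chewi, J.~Niles-Weed, and P.~Rigollet. \emph{Statistical optimal transport}. arXiv:2407.18163, 2024.

\bibitem{FMM} D.~Freirich, T.~Michaeli, and R.~Meir. A theory of the distortion-perception tradeoff in Wasserstein space. \emph{Advances in Neural Information Processing Systems}, 34, 2021. arXiv:2107.02555.

\bibitem{Gangbo} W.~Gangbo. An elementary proof of the polar factorization of vector-valued functions. \emph{Arch. Rational Mech. Anal.}, 128:381--399, 1994.

\bibitem{GM} W.~Gangbo and R.~J. McCann. The geometry of optimal transportation. \emph{Acta Math.}, 177:113--161, 1996.

\bibitem{GTS} N.~Garc\'ia Trillos and B.~Sen. A new perspective on denoising based on optimal transport. \emph{Information and Inference}, 13(4), 2024. arXiv:2312.08135. Numbering refers to the arXiv version.

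\bibitem{JIS} A.~Q. Jaffe, N.~Ignatiadis, and B.~Sen. Constrained denoising, empirical Bayes, and optimal transport. arXiv:2506.09986, 2025.

\bibitem{LS} F.~L\'eger and M.~Sylvestre. A synthetic approach to comparison principles for variational problems, with applications to optimal transport. arXiv:2506.18884, 2025.

\bibitem{MG} R.~J. McCann and N.~Guillen. Five lectures on optimal transportation: geometry, regularity and applications. arXiv:1011.2911, 2010.

\bibitem{Rock} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Villani03} C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\bibitem{Villani09} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\appendix

\section{Transport problems as denoising problems}\label{app}

This appendix is not used in the proofs. It shows that the case $G=G^*$ of Theorem~\ref{thm:main} already contains Brenier's theorem for a large class of measures.

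Let $\rho$ be a compactly supported probability density on $\R^m$, translated to have mean zero. Let $G^*\in\Ps_2(\R^m)$ not be carried by a hyperplane, and let $\Theta\sim G^*$. For a large ball $B$, put $c:=\E[\Theta\mid\Theta\in B]$. The matrix $\Sigma:=\E[(\Theta-c)(\Theta-c)^\top\mathbf 1_B(\Theta)]$ is then invertible. The bounded function $g(\theta):=\Sigma^{-1}(\theta-c)\mathbf 1_B(\theta)$ satisfies $\E g(\Theta)=0$ and $\E[\Theta\,g(\Theta)^\top]=I_m$. So, for small $\eta>0$,
\[
p(z\mid\theta):=\rho(z)\big(1+\eta\,z\cdot g(\theta)\big)
\]
defines a model \eqref{eq:model} in which $Z$ has density $\rho$ and $\tb(z)=\E\Theta+\eta z$.

Assumption~\ref{as:main} holds for this model. The cost $|\tb(z)-y|^2$ differs from $\eta|z-y|^2$ by a function of $z$ plus a function of $y$. Theorem~\ref{thm:main} therefore says that the quadratic transport problem from $\rho$ to $G^*$ has a unique optimal coupling, induced by the gradient of the convex function $z\mapsto\eta^{-1}\varphi(\E\Theta+\eta z)$. This is Brenier's theorem for $\rho$ and $G^*$.

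\end{document}
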